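\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Chow}{\mathcal C}
\newcommand{\bV}{\bar V}
\newcommand{\SFF}{\mathit{I\!I}}
\newcommand{\GL}{\mathrm{GL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Identifiability of Chow varieties in higher degree]{Almost all Chow varieties of degree at least four are identifiable exactly in the subgeneric ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Chow decomposition writes a form of degree $d$ in $n+1$ variables as a shortest sum of products of linear forms. For all but finitely many $(d,n)$ with $d\ge4$ and $n\ge2$, we prove that a generic form of Chow rank $r$ has a unique decomposition if and only if $r(dn+1)<\binom{n+d}{d}$. There are no exceptions when $d,n\ge17$. The result includes the last subgeneric rank, which is beyond the criteria that deduce identifiability from nondefectivity. When $r(dn+1)=\binom{n+d}{d}$, a generic form has at least $120^{\lfloor rn/(4n+4d)\rfloor}$ decompositions.
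\end{abstract}

\maketitle

\section{Introduction}

Every complex form $f$ of degree $d$ in $n+1$ variables is a sum of products of linear forms,
\begin{equation}\tag{CD}\label{CD}
 f=\sum_{j=1}^r L_{1,j}L_{2,j}\cdots L_{d,j}.
\end{equation}
The least possible $r$ is the \emph{Chow rank} of $f$, and an expression of that length is a \emph{Chow decomposition}. We identify two decompositions if they have the same summands. In complexity theory, \eqref{CD} is a homogeneous circuit of depth three. Torrance and Vannieuwenhoven \cite{TV22} put forward two basic questions:
\begin{enumerate}
\item What is the Chow rank of a generic form?
\item How many decompositions does a generic form of Chow rank $r$ have?
\end{enumerate}

For sums of powers both questions are settled. Alexander and Hirschowitz \cite{AH95} found the generic rank. Uniqueness below that rank is due to Ballico \cite{Bal05} and to Chiantini, Ottaviani, and Vannieuwenhoven \cite{COV17}. Galuppi and Mella \cite{GM19} showed that, apart from three classical cases, uniqueness fails at the generic rank. The three sporadic exceptions in \cite{COV17} all occur in the \emph{last} rank below the expected generic one, so that rank needs particular care.

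The products of $d$ linear forms make up the \emph{Chow variety} $\Chow_{d,n}$. Throughout,
\[
 N=\binom{n+d}{d},\qquad m=dn+1
\]
denote the dimensions of the space of forms and of the affine cone over $\Chow_{d,n}$. We call $r$ \emph{subgeneric} if $rm<N$, and we call $(d,n)$ \emph{perfect} if $m$ divides $N$. The variety is \emph{generically $r$-identifiable} if a generic point of its $r$th secant variety has exactly one expression \eqref{CD}.

It is conjectured that for $d\ge3$ the cones over the secant varieties have the expected dimension $\min(rm,N)$; see Arrondo and Bernardi \cite{AB11}. This was proved for $n=2$ by Abo \cite{Abo14}, for $r\le35$ by Torrance \cite{Tor17}, and for $d=3$ or $n=3$ in \cite{TV21}. In \cite{TV22}, cubics were shown to be generically identifiable for $r\le N/m-1$, and in every subgeneric rank if $n\le102$. For arbitrary $d\ge 3$, Blomenhofer and Casarotti \cite{BC23} proved nondefectivity for $r\le N/m-m$ and identifiability for $r\le N/m-m-1$. Apart from the computer verifications in \cite{TV22}, these uniqueness results deduce $r$-identifiability from $(r+1)$-nondefectivity, using theorems of Casarotti and Mella \cite{CM23} and of Massarenti and Mella \cite{MM22}. Those theorems require $(r+1)m\le N$. So even a proof of the conjecture would leave the second question open at the generic rank in the perfect cases, and at the last subgeneric rank in all other cases.

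Our main result decides uniqueness in every rank.

\begin{theorem}\label{thm:main}
The following hold for all but finitely many pairs $(d,n)$ with $d\ge4$ and $n\ge2$, and for all pairs with $d,n\ge17$.
\begin{enumerate}
\item[(a)] For every subgeneric $r$, the variety $\Chow_{d,n}$ is not $r$-weakly defective. In particular, it is generically $r$-identifiable.
\item[(b)] A generic form has Chow rank $r=\lceil N/m\rceil$. If $(d,n)$ is not perfect, it has infinitely many decompositions. If $(d,n)$ is perfect, their number is finite and at least
\[
 120^{\lfloor rn/(4n+4d)\rfloor}>1 .
\]
\end{enumerate}
Thus a generic form of Chow rank $r$ has a unique decomposition if and only if $rm<N$.
\end{theorem}

\begin{remark}
There are infinitely many perfect pairs. Indeed, $(d,d+2)$ is perfect exactly when $d+1$ divides $\binom{2d+2}{d+1}$, and this happens for a positive proportion of all $d$ \cite{FK21}. We know no pair with $d\ge4$ and $n\ge2$ where uniqueness behaves differently from Theorem~\ref{thm:main}, but our estimates do not reach the small pairs. We do not treat cubics.
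\end{remark}

To prove (a), we construct a hyperplane that is tangent at $r$ points and has a nondegenerate Hessian at one of them. For $n\ge4$ we move some of the points into a hyperplane of linear forms. Such a point $F=L_1\cdots L_d$ leaves behind the span of its cofactors $F/L_i$. The key observation is that this span acts on \emph{every} linear system as $d$ generic points would: it imposes independent conditions, and the surviving members are still generic. It therefore suffices to find the nondegenerate Hessian in a much larger linear system, where approximate dimension counts are enough. For $n=2,3$ we use generic initial spaces instead. The number $120$ in (b) comes from the Cayley--Salmon equations of a cubic surface, which we embed into minimal decompositions in higher degree.

We borrow two techniques. One is the differential Horace method of \cite{AH95}. The other is the stationarity argument of \AA dlandsvik \cite{Adl88}, Nenashev \cite{Nen17}, and Blomenhofer and Casarotti \cite{BC23,BC25}. Abo, Brambilla, Galuppi, and Oneto \cite{ABGO24} combined the two to prove nondefectivity of Segre--Veronese varieties.

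Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. It uses two statements about the second fundamental form of the Chow variety, which are proved in Section~\ref{sec:sff}.

\section{Generic identifiability of Chow decompositions}\label{sec:proof}

Let $V=\CC^{n+1}$ be the space of linear forms and let $S=S^dV$. A \emph{product} is a form $F=L_1\cdots L_d$ with pairwise nonproportional linear factors. Write $F_i=F/L_i$ and $F_{ij}=F/(L_iL_j)$, and put
\[
 C_F=\langle F_1,\dots,F_d\rangle,\qquad T_F=V\cdot C_F .
\]
These spaces have dimensions $d$ and $m$, and $T_F$ is the affine tangent space at $F$. The second fundamental form is the symmetric bilinear map
\[
 \SFF_F(v,w)=\sum_{i\ne j}v_iw_jF_{ij}\bmod T_F,\qquad v,w\in\bigoplus_{i=1}^d V/\langle L_i\rangle .
\]
If $\eta\in S^*$ vanishes on $T_F$, its \emph{Hessian} at $F$ is $H_\eta=\eta\circ\SFF_F$. If in addition $H_\eta$ is nondegenerate, we say that $\eta$ has a \emph{node} at $F$. Consider the following property.
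\begin{enumerate}
\item[$(\mathrm I_r)$] There are $r$ products with independent tangent spaces, and a functional that vanishes on all these spaces and has a node at one of the products.
\end{enumerate}
This is an open condition on the products, and it passes to smaller $r$. By symmetry, it implies that a generic hyperplane tangent at $r$ generic points has nodes at all of them. Then $\Chow_{d,n}$ is not $r$-weakly defective in the sense of Chiantini and Ciliberto \cite{CC02}, and they proved that this implies generic $r$-identifiability \cite{CC06}. So (a) follows from $(\mathrm I_r)$ for the largest subgeneric $r$. By Terracini's lemma, the generic rank is $\lceil N/m\rceil$ if that many generic tangent spaces span $S$. In that case the assertion of (b) for nonperfect pairs is a dimension count.

We will also need the congruence
\begin{equation}\label{eq:cong}
 n!\,n^nN=\prod_{i=1}^n(dn+in)\equiv\prod_{i=1}^n(in-1)\pmod m .
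\end{equation}
It shows that each $n\ge2$ occurs in only finitely many perfect pairs. By symmetry, so does each $d\ge2$.

\subsection{Sums of generic subspaces}

Let a group $\Gamma$ act linearly on a finite-dimensional space $M$. A \emph{stable family} is an irreducible $\Gamma$-stable subvariety of a Grassmannian of $M$. Fix finitely many stable families. A \emph{generic sum} $\Lambda$ is a sum of independently chosen generic members, a prescribed number from each family. We write $\|\Lambda\|$ for the sum of the dimensions of its summands. The next lemma and its corollary are the stationarity argument of \cite{BC23,BC25}, in the form that we need.

\begin{lemma}\label{lem:stat}
Let $Q\subset M$ be a fixed subspace and $\Lambda$ a generic sum. One can add at most $\dim Q$ further generic members so that the resulting sum $\Lambda'$ contains a $\Gamma$-stable subspace $Z$ with $Q\cap\Lambda'=Q\cap Z$.
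\end{lemma}

\begin{proof}
Add members as long as some family increases the intersection with $Q$. This stops after at most $\dim Q$ steps, at a sum $\Lambda'$. Replace one summand of $\Lambda'$ by a new generic member $X$ of the same family. The new sum meets $Q$ in a subspace of $Q\cap(\Lambda'+X)=Q\cap\Lambda'$. By genericity the dimensions agree, so the intersection is unchanged. Replacing the summands one by one shows that $Q\cap\Lambda'$ lies in every generic sum of this type. Hence it lies in every sum of this type of maximal dimension. Let $Z$ be the intersection of the latter sums.
\end{proof}

\begin{corollary}\label{cor:stat}
Let $M$ be irreducible, and let all members have dimension at most $\mu$. A generic sum with $\|\Lambda\|+\mu^2\le\dim M$ is direct. Any $s\ge\dim M/\mu+\mu$ generic members of one family of $\mu$-dimensional subspaces span $M$.
\end{corollary}

\begin{proof}
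For the first claim, apply the lemma to one summand $Q$ and the sum of the others. Then $\Lambda'\ne M$, so $Z=0$. For the second, some sum of at most $\dim M/\mu$ members meets a further generic member $Q$ nontrivially. Now the lemma gives $Z\neq0$, so $Z=M$.
\end{proof}

We now show that cofactor spaces behave like $d$ generic points.

\begin{lemma}\label{lem:cofactor}
Let $\bV$ be a space of dimension at least $3$, let $\cL\subset(S^{d-1}\bV)^*$ be any subspace, and let $O\subset\cL$ be a nonempty Zariski-open cone. For a generic product $F\in S^d\bV$,
\[
 \dim(\cL\cap C_F^\perp)=\max(\dim\cL-d,\,0).
\]
If $\dim\cL>d$, then $\cL\cap C_F^\perp$ meets $O$.
\end{lemma}

\begin{proof}
We may enlarge $\cL$, or pass to a subspace meeting $O$. So it suffices to prove the following: if $\dim\cL=d+1$, then $\cL\cap C_F^\perp$ is a line for generic $F$, and the resulting rational map to $\PP\cL$ is dominant. This property is open in $\cL$, because dominance can be tested on a differential. It is also $\GL(\bV)$-invariant. By Borel's fixed point theorem we may assume that $\cL$ is fixed by a Borel subgroup.

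Write $\bV=\langle x\rangle\oplus V'$, where $V'$ has basis $y_1,y_2,\dots$. Choose the Borel subgroup to contain the diagonal torus and the translations $x\mapsto x+\ell$, $\ell\in V'$. Then $\cL$ is spanned by the coefficient functionals of monomials $x^{d-1-|\beta|}y^\beta$, where the $y^\beta$ form a set closed under division. To $\eta\in\cL$ associate the polynomial
\[
 f_\eta(\ell)=\sum_{j=0}^{d-1}(-1)^j\eta(x^{d-1-j}\ell^j),\qquad \ell\in V'.
\]
The $f_\eta$ form the $(d+1)$-dimensional space $\cM$ spanned by the monomials $\ell^\beta$ in the coordinates of $\ell$. In particular, $\cM$ is translation invariant.

Let $\ell(\tau)$ be a nonconstant analytic arc with $\ell(0)=0$, and put $F(\epsilon)=\prod_{i=1}^d(x+\ell(i\epsilon))$. For $0\le k<d$, take the divided difference of $1/(x+\ell(\tau))$ at $\tau=\epsilon,2\epsilon,\dots,(k+1)\epsilon$ and multiply it by $F(\epsilon)$. The result lies in $C_{F(\epsilon)}$. As $\epsilon\to0$, it tends to the coefficient $J_k$ of $\tau^k$ in $x^d/(x+\ell(\tau))$. Moreover, $\eta(J_k)$ is the coefficient of $\tau^k$ in $f_\eta(\ell(\tau))$.

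Call $f\in\cM$ \emph{good} if, for some such arc, the elements of $\cM$ vanishing to order at least $d$ along it are exactly the multiples of $f$. If $f_\eta\ne0$ is good, then $\cL\cap C_{F(\epsilon)}^\perp$ is a line tending to $\langle\eta\rangle$. We claim that the good elements are dense in $\cM_0=\{f\in\cM: f(0)=0\}$.

The $d+1$ monomials spanning $\cM$ have degree less than $d$, so they involve at least two variables. Hence $\cM$ contains $1$ and two coordinates. By Bertini's theorem, a generic $f\in\cM$ is irreducible. It has maximal degree in $\cM$, so $\cM/\langle f\rangle$ restricts injectively to the hypersurface $\{f=0\}$. It also restricts injectively to an irreducible curve through $d$ generic points of this hypersurface. At a generic point $p$ of the curve, the Wronskian of these $d$ functions is nonzero. Thus $f(p+\,\cdot\,)$ is good. The pairs $(f,p)$ obtained in this way are dense in the irreducible variety $\{(f,p):f(p)=0\}\cong\cM_0\times V'$. This proves the claim.

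So our rational map is defined, and the closure of its image contains every $[\eta]$ with $\eta(x^{d-1})=0$. That closure is invariant under translations. It therefore contains every $[\eta]$ for which $\ell\mapsto\eta((x+\ell)^{d-1})$ has a zero, and these are dense.
\end{proof}

\subsection{Proof for forms in at least five variables}\label{sec:many}

In this subsection $d,n\ge4$. Write $V=\bV\oplus\langle z\rangle$, and let $\partial=\partial/\partial z$. Let $W_j\subset S$ be the space of forms of degree less than $j$ in $z$. In particular,
\[
 W_1=S^d\bV,\qquad W_2=W_1\oplus zS^{d-1}\bV .
\]
Put
\[
 N_0=\dim W_1=\binom{n+d-1}{d},\quad N_1=\dim W_2/W_1=\binom{n+d-2}{d-1},\quad \bar m=m-d .
\]
Let $\mathsf P\subset\GL(V)$ be the stabilizer of $\bV$. The $\mathsf P$-stable subspaces of $S$ are exactly the $W_j$. Indeed, the layers $z^jS^{d-j}\bV$ are distinct irreducible modules for the Levi subgroup, and the unipotent radical moves each layer into the preceding one.

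If $F\in W_1$ is a product, then
\[
 T_F=\bar T_F\oplus zC_F,\qquad\text{where }\bar T_F=\bV\cdot C_F\text{ has dimension }\bar m .
\]
If instead $F\in S$ is a generic product, then $T_F\cap W_1=0$. To see this, scale the factors so that $\partial L_i=1$. An element of $T_F\cap W_1$ lies in every ideal $(L_i,L_j)$, so it is divisible by the $\binom d2>d$ forms $L_i-L_j$.

\begin{lemma}\label{lem:slack}
Put $s_0=\lceil\dim(S/W_2)/m\rceil+2m$.
\begin{enumerate}
\item[(i)] Any $s_0$ generic tangent spaces span $S/W_2$.
\item[(ii)] Let $\Lambda\subset S/W_1$ be a generic sum from $\mathsf P$-stable families of subspaces of dimension at most $m$. Suppose that more than $s_0$ of its summands are generic tangent spaces. Then $Q\cap\Lambda=0$ for every fixed $Q\subset S/W_1$ with $\|\Lambda\|+m\dim Q<N-N_0$. If $\|\Lambda\|+m^2<N-N_0$, the sum is direct.
\end{enumerate}
\end{lemma}

\begin{proof}
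Let $\theta=(n+1)(n+d+1)$, let $0\le j\le d$, and put $e=d-j$. Setting $z=1$ identifies $S/W_j$ with the algebra $R$ of polynomials in $\bV$ modulo terms of degree greater than $e$.

Suppose first that $\dim S/W_j\ge\theta$. We claim that $T_F\cap W_j=0$ for generic $F=\prod(z+\ell_i)$, where $\ell_i\in\bV$. The form $F$ is a unit in $R$. After division by $F$, the image of $T_F$ becomes
\begin{equation}\label{eq:log}
 \langle1\rangle+\sum_{i=1}^d\bV/(1+\ell_i).
\end{equation}
Rescaling the graded pieces of $R$ turns $v/(1+\ell)$ into $v(1+\ell)^{e-1}$, simultaneously for all $v,\ell\in\bV$. By Corollary~\ref{cor:stat}, the $d$ spaces $V(z+\ell_i)^{e-1}\subset S^eV$ are independent. So \eqref{eq:log} has dimension $m$, as claimed.

Suppose next that $\dim S/W_j<\theta$. We claim that $m$ generic tangent spaces span $S/W_j$. We have $T_F\supset VF_1$, and $F_1$ may be specialized to a power $L^{d-1}$. For $e\ge1$, the isomorphism $\partial^j:S/W_j\to S^eV$ maps $VL^{d-1}$ onto $VL^{e-1}$. By Corollary~\ref{cor:stat}, $d+2n+2\le m$ such spaces span $S^eV$. The case $e=0$ is clear.

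For (i), start from $W_2$ and add generic tangent spaces. After at most $\dim(S/W_2)/m$ additions, the sum meets a further generic $T_F$ nontrivially. By Lemma~\ref{lem:stat}, after at most $m$ more additions it contains some $W_j$ with $T_F\cap W_j\ne0$. Then $\dim S/W_j<\theta$, so another $m$ additions give $S$.

For (ii), Lemma~\ref{lem:stat} gives a sum $\Lambda'\ne S/W_1$ and a subspace $Z=W_j/W_1\subset\Lambda'$ with $Q\cap\Lambda'=Q\cap Z$. If $j\ge2$, then (i) would force $\Lambda'=S/W_1$. Hence $Z=0$. This argument uses only $s_0$ tangent spaces. So it also applies when $Q$ is one summand of $\Lambda$ and $\Lambda$ is replaced by the sum of the others.
\end{proof}

We need one more family. For generic $L_1,\dots,L_d\in\bV$ and $G=L_1\cdots L_d$, put
\[
 U_G=C_G+\Big\{\sum_{i\ne j}v_iG_{ij}: v_1,\dots,v_d\in\bV\Big\}\subset S^{d-1}\bV .
\]
This space depends on the chosen factors. The spaces $zU_G$ form a $\mathsf P$-stable family in $S/W_1$.

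\begin{lemma}\label{lem:U}
We have $\dim U_G=m-1$.
\end{lemma}

\begin{proof}
If $v_i\in\langle L_i\rangle$ for all $i$, then $\sum_{i\neq j} v_iG_{ij}\in C_G$. Conversely, suppose that this sum lies in $C_G$. Reducing modulo $(L_i,L_j)$ gives $v_i+v_j\in\langle L_i,L_j\rangle$. Hence $2v_i\in\langle L_i,L_j,L_k\rangle$ for all distinct $i,j,k$. Since $d\ge4$ and any four factors are independent, $v_i\in\langle L_i\rangle$. So $\dim U_G=d+d(n-1)$.
\end{proof}

The next proposition is the main step. Its parameter $u$ is needed only for perfect pairs, and its parameter $q$ only for quartics.

\begin{proposition}\label{prop:degen}
Let $m\ge200$. Let $a,u,t,q\ge0$ be integers with $N_0=(a+2u)\bar m+t+q$ and
\begin{equation}\label{eq:room}
 ad\ge10m^2,\qquad (a+2u)d+tm+4m^2\le N_1 .
\end{equation}
Fix $u$ pairs of products in $W_1$, and translate each pair by a generic element of $\GL(\bV)$. Assume that the spaces $\bar T$ at these $2u$ products and at $a$ generic products in $W_1$ are independent. Let $r$ satisfy $|N-q-rm|\le m$.

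Then the tangent spaces at the $2u$ products and at $r-2u$ generic products in $S$ span a space of dimension at least $\min(rm,N-q)$. If $u=q=0$ and $rm<N$, then $(\mathrm I_r)$ holds.
\end{proposition}

\begin{proof}
Put $b=r-a-2u-t$. Let $\Lambda\subset S/W_1$ be the generic sum of
\begin{itemize}
\item $t$ spaces $zU_{G^1},\dots,zU_{G^t}$;
\item the $u$ spaces $z(C_P+C_{P'})$, where $(P,P')$ runs over the translated pairs;
\item $b$ tangent spaces.
\end{itemize}
Each $C_P+C_{P'}$ has dimension $2d$, since $\bar T_P\cap\bar T_{P'}=0$. Therefore
\[
 \|\Lambda\|=t(m-1)+2ud+bm=rm+q-N_0-ad\le N-N_0+m-10m^2 .
\]
The same identity and \eqref{eq:room} give $bm\ge\dim(S/W_2)+4m^2-m$, so $b\ge s_0+2$. By Lemma~\ref{lem:slack}(ii), the annihilator $\cL\subset S^*$ of $W_1$ and $\Lambda$ has dimension $N-q-rm+ad$. By Lemma~\ref{lem:slack}(i), the map $\eta\mapsto\eta(z\,\cdot\,)$ embeds $\cL$ in $(S^{d-1}\bV)^*$.

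Choose generic products $F^1,\dots,F^a\in W_1$ and apply Lemma~\ref{lem:cofactor} $a$ times. Let $\Lambda^+\subset S$ be the preimage of $\Lambda+\sum_i zC_{F^i}$. We obtain
\[
 \dim\Lambda^+=\min(rm+q,N).
\]
Suppose that $u=q=0$ and $rm<N$. By Proposition~\ref{prop:node} below, applied to one of the $b$ products and the remaining summands of $\Lambda$, the elements of $\cL$ with a node at that product form a nonempty open cone. By Lemma~\ref{lem:cofactor}, one of these elements vanishes on $\Lambda^+$.

It remains to realize $\Lambda^+$ inside a limit of sums of tangent spaces. Let $X\subset W_1$ be the sum of the spaces $\bar T$ at the $F^i$ and at the $2u$ translated products. All choices were generic and products span $W_1$. So there is a $q$-dimensional space $Y$ with
\[
 W_1=X\oplus Y\oplus\langle G^1,\dots,G^t\rangle .
\]
For $G=\prod L_i$ put $G(\epsilon)=\prod(L_i+\epsilon z)$. Let $\Lambda_\epsilon$ be the sum of $Y$ and the tangent spaces at $r$ points: the $F^i$, the $2u$ translated products, the $G^k(\epsilon)$, and the $b$ remaining products. Let $\Lambda_0$ be the limit of $\Lambda_\epsilon$ in the Grassmannian as $\epsilon\to0$.

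Clearly $\Lambda_0$ contains $W_1$, the $b$ fixed tangent spaces, and the spaces $zC$ at all the other points, including the $G^k$. Let $G$ be one of the $G^k$, and let $v_1,\dots,v_d\in\bV$. Write $\sum_iv_iG_i=w+\sum_k\alpha_kG^k$ with $w\in X\oplus Y$. Then
\[
 \frac1\epsilon\Big(\sum_iv_iG(\epsilon)_i-w-\sum_k\alpha_kG^k(\epsilon)\Big)\in\Lambda_\epsilon
\]
tends to $z\sum_{i\ne j}v_iG_{ij}$ plus an element of $\sum_kzC_{G^k}$. Hence $zU_G\subset\Lambda_0$, and so $\Lambda^+\subset\Lambda_0$. The dimension bound follows by semicontinuity.

If $u=q=0$ and $rm<N$, then $\Lambda_0=\Lambda^+$ has dimension $rm$. The functional found above is a limit of functionals vanishing on $\Lambda_\epsilon$. For small $\epsilon$, these still have a node at the chosen product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n\ge4$]
Whenever $(a+2u)\bar m\le N_0$, we have
\begin{equation}\label{eq:712}
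 (a+2u)d\le\frac{N_0}{n-1}=\Big(\frac1d+\frac1{n-1}\Big)N_1\le\frac7{12}N_1 .
\end{equation}
Suppose that the hypotheses of Proposition~\ref{prop:degen} can be met with $u=q=0$. Taking $r=\lceil N/m\rceil-1$ then gives (a), and taking $r=\lceil N/m\rceil$ gives the generic rank. We verify the hypotheses in three ranges, and then treat the perfect pairs.

\smallskip\noindent\emph{The range $d,n\ge5$.}
Assume that $m\ge200$ and $N_1\ge20m^3$. This holds for $d=n=17$, as $\binom{32}{16}=601080390>20\cdot290^3$. Increasing $n$ by one multiplies $N_1$ by $1+(d-1)/n$ and multiplies $m^3$ by less than $(1+1/n)^3$. Since $N_1$ and $m$ are symmetric in $d$ and $n$, the assumption holds for all $d,n\ge17$. If $\min(d,n)\ge5$ is fixed, then $N_1$ grows at least like the fourth power of $\max(d,n)$. So only finitely many pairs with $d,n\ge5$ are excluded.

Let $0\le u\le N_0/(4m)$, and fix $u$ pairs $(P,P')$ with $\bar T_P\cap\bar T_{P'}=0$. Let $a$ be maximal with $(a+2u)\bar m+4m^2\le N_0$. Put $q=0$ and $t=N_0-(a+2u)\bar m<4m^2+m$. Corollary~\ref{cor:stat}, applied in $S^d\bV$, gives the required independence. Further,
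\[
 tm+4m^2\le5m^3\le N_1/4,\qquad ad\ge(N_0/2-5m^2)/n\ge10m^2 .
\]
With \eqref{eq:712}, this proves \eqref{eq:room}.

\smallskip\noindent\emph{The range $n=4$.}
All secant varieties of $\Chow_{d,3}$ have the expected dimension \cite{TV21}. So we may take $u=q=0$, $a=\lfloor N_0/\bar m\rfloor$, and $t<m$. As $d\to\infty$ we have $N_1\sim d^3/6$ and $ad\sim d^3/18$. Hence \eqref{eq:room} holds for large $d$.

\smallskip\noindent\emph{The range $d=4$.}
Let $w(n)$ be the codimension in $S$ of a maximal direct sum of generic tangent spaces. Corollary~\ref{cor:stat} gives $w(n)\le m^2+m$. Put $t_0=\lfloor N_1/(4m)\rfloor\sim n^2/96$, and take
\[
 u=0,\qquad a\bar m=N_0-w(n-1),\qquad t=\min(w(n-1),t_0),\qquad q=w(n-1)-t .
\]
Since $N_1\sim n^3/6$ and $ad\sim n^3/24$, the inequalities \eqref{eq:room} hold for large $n$. Proposition~\ref{prop:degen} with $r=\lfloor(N-q)/m\rfloor$ then gives
\[
 w(n)<\max(w(n-1)-t_0,0)+m .
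\]
For large $n$ we have $t_0>m$. So $w$ decreases strictly until $w(n-1)\le t_0$, and from then on $w(n)<m$. Thus $q=0$ for all large $n$.

\smallskip\noindent\emph{Perfect pairs.}
By \eqref{eq:cong}, we need only consider the first range. A generic cubic $f$ in four variables has exactly $120$ decompositions $f=E+E'$ into two products. These are its Cayley--Salmon equations; see \cite{HLV20}. They are regular points of the summation map, which is a dominant map between varieties of dimension $20$. So $T_E\cap T_{E'}=0$ in four variables. This implies $C_E\cap C_{E'}=0$, and therefore $\bar T_E\cap\bar T_{E'}=0$ in $S^3\bV$.

Fix a generic product $G=M_1\cdots M_{d-3}$ with factors in $\bV$. We claim that $\bar T_{EG}\cap\bar T_{E'G}=0$. Suppose that
\[
 Gg+E\sum_j v_jG_j=Gg'+E'\sum_j v_j'G_j,\qquad g\in\bar T_E,\ g'\in\bar T_{E'} .
\]
The cubics $E$ and $E'$ are coprime modulo $M_j$, so reduction modulo $M_j$ gives $v_j,v_j'\in\langle M_j\rangle$. After division by $G$, both sides lie in $\bar T_E\cap\bar T_{E'}=0$. This proves the claim.

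Now let $r=N/m$ and $u=\lfloor N_0/(4m)\rfloor=\lfloor rn/(4n+4d)\rfloor\geq1$. Choose generic $\gamma_1,\dots,\gamma_u\in\GL(\bV)$ and generic products $F^1,\dots,F^{r-2u}\in S$. The form
\[
 \sum_{i=1}^u\gamma_i(fG)+\sum_{j=1}^{r-2u}F^j
\]
has $120^u$ distinct expressions of length $r$, obtained by choosing a Cayley--Salmon equation in each of the first $u$ terms. By Proposition~\ref{prop:degen}, the $r$ tangent spaces span $S$ at each of these expressions. So the summation map is a local isomorphism at each of them, and every nearby form has at least $120^u$ such expressions. A generic form has only finitely many, because $rm=N$.
\end{proof}

\subsection{Proof for ternary and quaternary forms}\label{sec:few}

Now $n\in\{2,3\}$ and $d$ is large. The generic rank is known \cite{Abo14,TV21}, and by \eqref{eq:cong} there are no perfect pairs. It remains to prove $(\mathrm I_r)$ for the largest subgeneric $r$. Put $c=N-rm$. By \eqref{eq:cong}, $n!\,n^nc$ is congruent modulo $m$ to a positive constant that is prime to $n$. Hence, for large $d$,
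\begin{equation}\label{eq:c}
 c\ge m/(n!\,n^n).
\end{equation}

We say that $\cL\subset S^*$ has \emph{radius at most $\rho$} if, for generic $x\in V$, no nonzero element of $\cL$ vanishes on $x^{d-\rho}S^\rho V$. For $\rho\ge d$ we regard this condition as always satisfied. It passes to subspaces of $\cL$.

\begin{lemma}\label{lem:radius}
A generic $T_F$ imposes at least $\min(d,\dim\cL)$ conditions on any $\cL\subset S^*$. If $\cL$ has radius at most $\rho$ and $\dim\cL\ge m+n^2+(\rho+1)^{n-1}$, then it imposes $m$ conditions.
\end{lemma}

\begin{proof}
Take a basis $x,y_1,\dots,y_n$ of $V$ and put $V'=\langle y_1,\dots,y_n\rangle$. By semicontinuity we may replace $\cL$ by its generic initial space for the lexicographic order, which is Borel-fixed \cite[Section 15.9]{Eis95}. This space is spanned by the coefficient functionals of monomials $x^{d-|\beta|}y^\beta$, where the $y^\beta$ form a set $B$ closed under division. If $\cL$ has radius at most $\rho$, then $|\beta|\le\rho$ on $B$.

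Set $x=1$. Then $\cL^*$ is the quotient algebra of $\CC[y]$ with basis $B$. As in \eqref{eq:log}, the image of $T_F$ is a unit times $\langle1\rangle+\sum_iV'/(1+\ell_i)$. The latter space contains the $d$ elements $1/(1+\ell_i)$. These are generic points of a variety spanning $\cL^*$, which proves the first claim.

The spaces $V'/(1+\ell)$ lie in the maximal ideal and form a stable family for the diagonal torus. Apply Lemma~\ref{lem:stat} to one of the $d$ spaces, say $Q=V'/(1+\ell)$, and the sum of the others. The resulting space $Z$ is spanned by at most $(d-1)n+n^2$ monomials. So more than $(\rho+1)^{n-1}$ nonconstant monomials of $B$ lie outside $Z$. A hyperplane contains at most $(\rho+1)^{n-1}$ points of $\{0,\dots,\rho\}^n$. Hence the exponents of those monomials span $\CC^n$.

Write $\ell=\sum\lambda_ky_k$. The coefficient of $y^\beta$ in $y_k/(1+\ell)$ is $c_\beta\,\beta_k\lambda^\beta/\lambda_k$, where $c_\beta\ne0$ depends only on $\beta$. Therefore $Q$ has dimension $n$ and $Q\cap Z=0$. So the sum is direct and has dimension $m$.
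\end{proof}

Let $\cL_s$ be the annihilator of $s$ generic tangent spaces. Put
\[
 D_s=N-sm,\qquad \rho(D)=\big\lceil(20n\cdot n!\,D)^{1/n}\big\rceil .
\]
Since $\rho(D)^{n-1}=o(D)$, Lemma~\ref{lem:radius} has the following consequence for each fixed $\delta>0$ and all large $d$.
\begin{enumerate}
\item[$(*)$] If $D\ge m$, a generic tangent space imposes $m$ conditions on any subspace of $S^*$ of radius at most $\rho(D)$ and dimension at least $m+\delta D$.
\end{enumerate}

\begin{lemma}\label{lem:round}
For large $d$, the space $\cL_s$ has radius at most $\rho(D_s)$ whenever $D_s\ge m$.
\end{lemma}

\begin{proof}
We use induction on $s$, and may assume that $\rho=\rho(D_s)<d$. Fix $Q=x^{d-\rho}S^\rho V$. Its dimension $q$ satisfies $q\ge\rho^n/n!\ge20nD_s\ge20nm$. We must show that $Q$ and $s$ generic tangent spaces span $S$.

Add the tangent spaces one at a time. Suppose that $\cL_j\cap Q^\perp$ has dimension $D_j-q\ge q/(4n)$. Then $j<s$ and $D_j-q\ge m+D_j/(6n)$. By the induction hypothesis and $(*)$, the next tangent space imposes $m$ conditions. We therefore reach an index $j$ with
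\[
 \dim(\cL_j\cap Q^\perp)=D_j-q<q/(4n).
\]
By the first part of Lemma~\ref{lem:radius}, another $\lceil q/(4nd)\rceil$ tangent spaces annihilate what is left. This many are available, since $s-j=(D_j-D_s)/m\ge q/(2m)\ge q/(4nd)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n=2,3$]
Take a basis $x_0,x_1,y_1,\dots,y_{n-1}$ of $V$, and give its elements the weights $0,1,d+1,\dots,d+1$. Let $B_0$ be the set of monomials of degree $d$ and weight at most $2d+2$. It consists of the $m$ monomials of degree at most one in $y$, together with the $\binom n2$ monomials $x_0^{d-2}y_ky_l$.

For $j\le r-2$ we have $D_j\ge2m+c$. By \eqref{eq:c}, there is a $\delta>0$ independent of $d$ and $j$ with $D_j-|B_0|\ge m+\delta D_j$. Lemma~\ref{lem:round} and $(*)$ now show, step by step, that the sum of $\langle B_0\rangle$ and $r-1$ generic tangent spaces is direct. So for each monomial in $B_0$, the space $\cL_{r-1}$ contains its coefficient functional plus coefficient functionals of monomials of higher weight.

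Move the $r-1$ products by the one-parameter subgroup defined by the weights. In the limit, their annihilator contains the coefficient functionals of all monomials in $B_0$. By Proposition~\ref{prop:corner} below, there is a product $F$ such that these functionals span $T_F^*$ and some combination of them has a node at $F$. Both properties persist near the limit. This proves $(\mathrm I_r)$.
\end{proof}

\section{The second fundamental form of the Chow variety}\label{sec:sff}

\subsection{Nodes modulo the forms in a hyperplane}

We use the notation of Section~\ref{sec:many}.

\begin{proposition}\label{prop:node}
Let $d,n\ge4$ and $m\ge200$. Let $\Lambda\subset S/W_1$ be a generic sum of spaces $zU_G$ and of more than $s_0$ tangent spaces, with $\|\Lambda\|\le N-N_0-10m^2$. Then, for a generic product $F$, some functional vanishing on $W_1$ and $\Lambda$ has a node at $F$.
\end{proposition}

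We prove this at a special product. Put $k=d$ if $d\le7$, and $k=4$ otherwise. Then $4\le k\le n$, and either $d=k$ or $d-k\ge4$. Choose $L_1,\dots,L_k\in z+\bV$ and $L_{k+1},\dots,L_d\in\bV$ generically, and put
\[
 E=L_1\cdots L_k,\qquad E'=L_{k+1}\cdots L_d,\qquad F=EE' .
\]
Let $A=\langle L_1,\dots,L_k\rangle$, and let $T_0=\bigoplus_{i\le k}A/\langle L_i\rangle$. Finally, write $T_F^{(2)}=\sum_{i\ne j}S^2V\cdot F_{ij}$, and similarly for $E$.

\begin{lemma}\label{lem:special}
With these choices:
\begin{enumerate}
\item[(i)] $T_F\cap W_1=0$, and every element of $T_F^{(2)}\cap W_1$ is divisible by $E'$.
\item[(ii)] If $g\in T_E^{(2)}$ and $E'g\in T_F+W_1$, then $g\in T_E+S^k\bV$.
\item[(iii)] Some functional $\eta_0$ vanishing on $T_F+W_1$ has a Hessian that is nondegenerate on $T_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An element of $T_F\cap W_1$ lies in every ideal $(L_i,L_j)$. So it is divisible by the forms $L_i-L_{i'}$ with $i<i'\le k$ and by the $L_j$ with $j>k$. There are $\binom k2+d-k>d$ such forms, so the element is zero.

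An element of $T_F^{(2)}\cap W_1$ lies in the ideal generated by any three factors. Fix $j>k$. Modulo $L_j$, the element is divisible by all the $L_i-L_{i'}$ and by the $L_{j'}$ with $k<j'\ne j$. These are $\binom k2+d-k-1>d$ pairwise nonproportional forms. So the element is divisible by $L_j$.

(ii) Write $E'g=f+w$ with $f\in T_F$ and $w\in W_1$. By (i), $w=E'w'$ with $w'\in S^k\bV$. Then $E'(g-w')=f$ lies in each prime ideal $(L_i,L_j)$ with $i<j\le k$, while $E'$ lies in none of them. Hence $g-w'$ lies in their intersection $(E_1,\dots,E_k)$, that is, in $T_E$.

(iii) Write $V=A\oplus V'$ with $V'\subset\bV$. Use monomials in $L_1,\dots,L_k$ and a basis of $V'$. On $S^{k-1}V$, let $\phi$ be the sum of the coefficients of the monomials $L_p^3L_{i_1}\cdots L_{i_{k-4}}$ with distinct indices. The functional $\phi\circ\partial$ vanishes on $S^k\bV$. It also vanishes on every monomial that involves at least $k-1$ of the $L_i$, and hence on $T_E$. By (ii), the functional $E'g\mapsto\phi(\partial g)$ on $E'T_E^{(2)}$ extends to some $\eta_0\in S^*$ vanishing on $T_F+W_1$.

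A basis of $T_0$ consists of the vectors $(i,p)$, with $i\ne p$, that have $L_p$ in position $i$. For $i\ne j$, the Hessian pairs $(i,p)$ and $(j,p')$ to $\phi(\partial(L_pL_{p'}E_{ij}))$. This equals $k-3$ if $p=p'$, and $0$ otherwise. For $i=j$ the pairing is zero. So the Hessian on $T_0$ is block diagonal with blocks $(k-3)(\mathbf 1-I)$ of size $k-1$, where $\mathbf 1$ is the all-ones matrix. These blocks are invertible.
\end{proof}

Up to a scalar, the same block matrix appears in the proof of \cite[Section 3]{TV22} that the Chow variety is not $1$-weakly defective. What is new in (iii) is that the functional also vanishes on $W_1$.

\begin{proof}[Proof of Proposition~\ref{prop:node}]
For $0\le j\le m$, let $\Lambda_j$ be obtained from $\Lambda$ by adding $j$ generic spaces $zU_G$ and $j$ generic tangent spaces. Then $\|\Lambda_j\|\le N-N_0-8m^2$. By Lemmas~\ref{lem:slack} and~\ref{lem:special}(i), the space $T_F$ and the summands of $\Lambda_j$ are independent in $S/W_1$. By openness, it therefore suffices to find the node at our special $F$.

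Let $\rho_j$ be the rank of $H_\eta$ at $F$ for a generic $\eta$ vanishing on $W_1$, $T_F$, and $\Lambda_j$. Then $m-1\ge\rho_0\ge\dots\ge\rho_m\ge0$, so $\rho_{j-1}=\rho_j$ for some $j\ge1$. Fix this $j$ and such a generic $\eta$, and let $K=\ker H_\eta$. We will show that $K=0$. Then $\rho_0=m-1$, as required.

\smallskip\noindent\emph{Step 1: $\SFF_F(v,v)\in T_F+W_1$ for all $v\in K$.}
Omit any one summand of $\Lambda_j$, and consider the annihilator of $W_1$, $T_F$, and the remaining summands. It is contained in an annihilator of the type that defines $\rho_{j-1}$. So $H_\eta$ has maximal rank among its Hessians. In a linear space of symmetric forms, every member vanishes on $K\times K$ when $K$ is the kernel of a member of maximal rank; this is the first-order term of a Schur complement. Hence, modulo $T_F+W_1$, the element $\SFF_F(v,v)$ lies in the sum of the remaining summands. This holds whichever summand is omitted, and the summands are independent. So the element is zero modulo $T_F+W_1$.

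\smallskip\noindent\emph{Step 2: $K\subset T_0$.}
The ordered factors of $F$, the summands of $\Lambda_j$, and $\eta$ vary in an irreducible variety. The group $\mathfrak S_k\times\mathfrak S_{d-k}$ acts on this variety by permuting the factors. Consequently, the set of indices $i$ for which $K\to V/\langle L_i\rangle$ is generically nonzero is stable under this group. So is the set of $i\le k$ for which the $i$th projection $K\to V/A$ is generically nonzero.

Let $v\in K$ be generic, and suppose that $v_i\neq0$ for some $i>k$. Then this holds for all $i>k$, and so for at least four indices. By Step 1 and Lemma~\ref{lem:special}(i), $\SFF_F(v,v)$ lies in $(L_i,L_{i'})$ for all distinct $i,i'>k$. This means that $v_i$ or $v_{i'}$ lies in $\langle L_i,L_{i'}\rangle$. Since any three factors are independent, a nonzero $v_i\in V/\langle L_i\rangle$ can lie in such a plane for at most one $i'$. But four indices form six pairs, a contradiction. So $v_i=0$ for all $i>k$.

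Now Lemma~\ref{lem:special}(ii) gives $\SFF_E(v,v)\in T_E+S^k\bV$. Let $w_i\in V'$ be the component of $v_i$ in $V=A\oplus V'$. Taking the part of degree two in $V'$ gives $\partial\sum_{i\ne i'}w_iw_{i'}E_{ii'}=0$. In other words,
\[
 w_iw_{i'}+w_iw_{i''}+w_{i'}w_{i''}=0\qquad\text{for all distinct }i,i',i''\le k .
\]
If one $w_i$ is nonzero, then all are, by symmetry. In that case $1/w_i+1/w_{i'}+1/w_{i''}=0$ for all triples. Since $k\ge4$, all the $1/w_i$ are then equal, and hence zero, which is absurd. So $K\subset T_0$.

\smallskip\noindent\emph{Step 3: $K=0$.}
Let $Q\subset S/W_1$ be spanned by $T_F$ and $\SFF_F(T_0,T_0)$. As $\dim T_0\le42$, we have $\dim Q\le m+903<8m$. By Lemma~\ref{lem:slack}(ii), $Q\cap\Lambda_j=0$. So some functional vanishing on $W_1$ and $\Lambda_j$ agrees on $Q$ with the functional $\eta_0$ of Lemma~\ref{lem:special}(iii). The generic $\eta$ therefore has a Hessian that is nondegenerate on $T_0$. With Step 2, this gives $K=0$.
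\end{proof}

\subsection{A node in a coordinate projection}

Let $B_0$ be the set of monomials defined in Section~\ref{sec:few}.

\begin{proposition}\label{prop:corner}
Let $d\ge8$ and $n\ge2$. There is a product $F$ such that the coefficient functionals of the monomials in $B_0$ span $T_F^*$, and some linear combination of them has a node at $F$.
\end{proposition}

\begin{proof}
Work in the chart $L_i=x_0+\xi_ix_1+\sum_l\zeta_{il}y_l$, with the $\xi_i$ distinct. Let $e_k$ be the $k$th elementary symmetric function of $\xi_1,\dots,\xi_d$, and let $e_k^{(i)}$ be the same function with $\xi_i$ omitted. The coefficients of $F$ of degree at most one in $y$ are
\[
 e_0=1,\qquad e_k\quad(1\le k\le d),\qquad \sum_ie_k^{(i)}\zeta_{il}\quad(0\le k<d,\ 1\le l<n).
\]
Apart from $e_0$, they form local coordinates, because $(e_k^{(i)})$ is invertible when the $\xi_i$ are distinct. This proves the first assertion for every such $F$.

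The coefficient of $x_0^{d-2}y_l^2$ is $\sum_{i<i'}\zeta_{il}\zeta_{i'l}$. Consider the combination
\[
 \eta=\sum_{k=0}^d\alpha_ke_k+\sum_i\beta_i\zeta_{i1}+\sum_l\sum_{i<i'}\zeta_{il}\zeta_{i'l},\qquad\text{where }\beta_i=\sum_k\lambda_ke_k^{(i)} .
\]
Its Hessian in $\zeta$ has blocks $\mathbf 1-I$, with inverse $\frac1{d-1}\mathbf 1-I$. So for fixed $\xi$ there is a unique critical point in $\zeta$. The critical value is $\sum_k\alpha_ke_k+\Phi/2$, where
\[
 \Phi=\sum_i\beta_i^2-\frac1{d-1}\Big(\sum_i\beta_i\Big)^2 .
\]
We can choose the $\alpha_k$ so that a given $\xi$ is a critical point of this function, with value zero. By the Schur complement formula, it remains to choose the $\lambda_k$ so that $\Phi$ has a nondegenerate Hessian in the coordinates $e_1,\dots,e_d$.

For elementary symmetric functions of $D$ variables,
\begin{equation}\label{eq:sym}
 \sum_ie_p^{(i)}=(D-p)e_p,\qquad \sum_i\big(e_p^{(i)}\big)^2=(D-p)e_p^2-2\sum_{j\ge1}j\,e_{p-j}e_{p+j}.
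\end{equation}
The first identity is clear. For the second, put $P(s)=\sum e_ks^k$ and $P^*(s)=\sum(D-k)e_ks^k$, and compare the coefficients of $s^p\tau^p$ in
\[
 \sum_i\frac{P(s)P(\tau)}{(1+\xi_is)(1+\xi_i\tau)}=\frac{sP^*(s)P(\tau)-\tau P^*(\tau)P(s)}{s-\tau}.
\]

If $d=2p-1$ is odd, take $\beta_i=e_p^{(i)}$. Then
\[
 \Phi=\frac{(d-p)(p-1)}{d-1}\,e_p^2-2\sum_{j=1}^{p-1}j\,e_{p-j}e_{p+j},
\]
which is a nondegenerate quadratic form in $e_1,\dots,e_d$.

If $d=2h$ is even, take $\beta_i=e_{h+1}^{(i)}-e_h^{(i)}$. Adjoin a variable $\xi_0=-1$. The elementary symmetric functions of the $d+1$ variables are $\tilde e_k=e_k-e_{k-1}$. We have $\beta_i=\tilde e_{h+1}^{(i)}$ for $i\ge1$, and $\tilde e_{h+1}^{(0)}=e_{h+1}$. So \eqref{eq:sym} gives
\[
 \Phi=\frac{h(h-1)}{d-1}\big(e_h^2+e_{h+1}^2\big)-\frac{2h^2}{d-1}\,e_he_{h+1}-2\sum_{j=1}^hj\,\tilde e_{h+1-j}\,\tilde e_{h+1+j}.
\]
To compute the Hessian we may set $e_0=0$. Then
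\[
 \sum_{j=1}^h\tilde e_{h+1-j}=e_h,\qquad \sum_{j=1}^h\tilde e_{h+1+j}=-e_{h+1}.
\]
In the linear coordinates $\sigma_j^\pm=\tilde e_{h+1-j}\pm\tilde e_{h+1+j}$, $1\le j\le h$, we obtain
\[
 2\Phi=\Big[\sum_jj(\sigma_j^-)^2-\frac h{d-1}\Big(\sum_j\sigma_j^-\Big)^2\Big]-\Big[\sum_jj(\sigma_j^+)^2-h\Big(\sum_j\sigma_j^+\Big)^2\Big].
\]
A form $\sum_jj\sigma_j^2-\kappa(\sum_j\sigma_j)^2$ is degenerate only if $\kappa\sum_{j=1}^h1/j=1$. Here both values of $\kappa$ exceed $1/2$, and the harmonic sum exceeds $2$ because $h\ge4$. So $\Phi$ has a nondegenerate Hessian.
\end{proof}

\end{document}
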